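\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title[Completely transitive codes of odd length]{Characterisation of the binary completely transitive codes of odd length}
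\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code in the Hamming graph $H(m,2)$ is \emph{completely transitive} if each cell of its distance partition is an orbit of its automorphism group. The linear examples correspond to affine distance-transitive graphs. For non-linear codes, classification results have so far assumed minimum distance at least $5$, which forces a $2$-homogeneous action on the entries.
In this paper we treat all completely transitive codes of odd length with minimum distance at least $3$. We prove that, with finitely many exceptions, the distance partition of such a code is that of a coset of a linear code, possibly reversed, or becomes so when antipodal cells are merged. There are no exceptions if the size of the code is a power of $2$. It follows that, for a fixed covering radius, the number of these codes is at most quasi-polynomial in $m$.

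We also show that even lengths behave differently: for infinitely many $m$ there are at least $2^{m/4-o(m)}$ inequivalent completely transitive codes with minimum distance $3$ and covering radius $2$.
\end{abstract}
\maketitle

\section{Introduction}

The Hamming graph $\Gamma=H(m,2)$ has vertex set $\F_2^m$, two vertices being adjacent when they differ in one entry. Its automorphism group is $\F_2^m\rtimes S_m$. A \emph{code} is a set $C$ of at least two vertices, and its \emph{minimum distance} $\delta$ is the least distance between distinct codewords. Codes are \emph{equivalent} if an automorphism of $\Gamma$ maps one to the other.

Let $C_i$ be the set of vertices at distance $i$ from $C$, and let the \emph{covering radius} $\rho$ be the largest $i$ for which $C_i$ is non-empty. The \emph{cells} $C=C_0,C_1,\ldots,C_\rho$ form the \emph{distance partition}, and $C$ is \emph{completely transitive} if they are the orbits of its stabiliser $\Aut(C)$. In this case $C_\rho$ is also completely transitive, with the same cells in the reverse order. We say that $C$ is of \emph{linear type} if $C$ or $C_\rho$ is a coset of a linear code. We say that $C$ is \emph{antipodal} if $\rho\geq3$ and $C\cup C_\rho$ is a completely transitive code with minimum distance at least $3$. Our main result is the following.

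\begin{theorem}\label{main}
There is a constant $m_0$ with the following property. Let $C$ be a completely transitive code in $H(m,2)$ with $m$ odd and $\delta\geq3$.
\begin{itemize}
\item[(i)] If $m\geq m_0$, then either $C$ is of linear type, or $C$ is antipodal and $C\cup C_\rho$ is of linear type.
\item[(ii)] If $|C|$ is a power of $2$ then, whatever the value of $m$, either $C$ is a coset of a linear code, or $C$ is antipodal and $C\cup C_\rho$ is a coset of a linear code.
\end{itemize}
\end{theorem}

\begin{corollary}\label{count}
For odd $m$, the number of inequivalent completely transitive codes in $H(m,2)$ with $\delta\geq3$ and covering radius $\rho$ is at most $2^{O((\rho\log m)^6)}$.
\end{corollary}

Both statements fail for even lengths.

\begin{theorem}\label{even}
Let $r\geq5$ and $m=2^{r+1}-2$. There are at least $2^{m/4-(r+2)^2}$ pairwise inequivalent completely transitive codes in $H(m,2)$ with $\delta=3$, $\rho=2$ and size $2^{m-r-1}$, none of which is of linear type.
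\end{theorem}

In Section \ref{secprelim} we pass from a code to an affine action of the group $H$ that $\Aut(C)$ induces on the entries. Theorem \ref{even} is proved in Section \ref{secex}. We then study a code of odd length for which $H$ has no fixed point. Section \ref{secsoc} describes the action of the socle of $H$. In Section \ref{sectwo} we show that the socle has no orbit of $2$-power length, and deduce that the affine space is a product with one factor for each simple factor of the socle. We bound the number of simple factors in Section \ref{secnumber} and their order in Section \ref{secorder}. Theorem \ref{main} and Corollary \ref{count} are proved in Section \ref{secproof}. These proofs depend on the classification of finite simple groups. The rest of this section places the results in context.

\subsection{Some historical remarks}
Completely regular codes were introduced by Delsarte \cite{delsarte} as a generalisation of perfect codes; see \cite{brzsurvey,neu}. Their group theoretic counterpart was defined by Sol\'e \cite{sole} for linear codes, and by Giudici and Praeger \cite{giudici} in general. Borges, Rif\`a and Zinoviev \cite{brz} proved that a non-trivial binary linear completely transitive code corrects at most three errors.

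Gillespie and Praeger \cite{gp} studied neighbour transitive codes with $\delta\geq3$, partly as a step towards classifying all completely transitive codes. They characterised a family with almost simple action on the alphabet by decomposing a socle into its simple factors. We follow the same general strategy, but with the group acting on the entries.

For $\delta\geq5$ that group is $2$-homogeneous. This underlies the partial classifications of Gillespie, Giudici and Praeger \cite{ggp}, Hawtin and Praeger \cite{hp}, and Bailey and Hawtin \cite{bh}, which are surveyed in \cite{hpsurvey}. For $\delta=3$ or $4$ the group need not even be primitive. Many linear examples are known \cite{brzsurvey}, but we know of no earlier classification that covers non-linear codes.

Three non-linear codes listed in \cite{bh} illustrate Theorem \ref{main}. The code of length $21$ and size $3\cdot2^{10}$ has $C_\rho$ equal to a coset of a linear code. The punctured Nordstrom--Robinson code, of length $15$, is antipodal with $C\cup C_\rho$ a Hamming code. The punctured Hadamard code, of length $11$ and size $24$, satisfies neither conclusion of part (i), so $m_0>11$.

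\subsection{Connections with distance-transitive graphs}
The coset graph of a linear completely transitive code with $\delta\geq3$ is an affine distance-transitive graph. By Smith's theorem \cite{smith} it is primitive, bipartite or antipodal, and the primitive affine graphs are known. They are the complete graphs, the affine rank three graphs (see Liebeck \cite{liebeck}), and the graphs of larger diameter listed by van Bon \cite{vanbon}. The last list consists of Hamming graphs, halved and folded cubes, forms graphs, affine $E_6$ graphs, and a few graphs related to the Golay codes. Thus Theorem \ref{main} determines, up to finitely many exceptions, all completely transitive codes of odd length with $\delta\geq3$ that are not antipodal and have codewords of both parities.

\subsection{What remains open}
We have not computed $m_0$. For an antipodal code, Theorem \ref{main} describes $C\cup C_\rho$ but not its division into $C$ and $C_\rho$; Corollary \ref{count} limits the number of possible divisions. We do not classify the codes of even length.

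\section{Definitions and Preliminaries}\label{secprelim}

Throughout this section $C$ is completely transitive with $\delta\geq3$. A partition of the vertices is \emph{equitable} if the number of neighbours that a vertex has in each part depends only on the part containing it. Orbit partitions are equitable. So a vertex of $C_i$ has constant numbers $c_i,a_i,b_i$ of neighbours in $C_{i-1},C_i,C_{i+1}$ respectively, with $a_0=0$ and $c_1=1$.

\begin{lemma}\label{concave}
The $c_i$ strictly increase and the $b_i$ strictly decrease. No three cells have the same size, and a cell of least size is $C$ or $C_\rho$.
\end{lemma}

\begin{proof}
Let $y\in C_i$ and $x\in C_{i+1}$ differ in the entry $e$. If changing an entry moves $y$ into $C_{i-1}$, then changing the same entry moves $x$ into $C_i$, as does changing $e$. So $c_{i+1}>c_i$, and similarly $b_i>b_{i+1}$. Hence the ratios $|C_{i+1}|/|C_i|=b_i/c_{i+1}$ strictly decrease, which gives the other assertions.
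\end{proof}

The next result is an analogue for codes of Smith's theorem.

\begin{lemma}\label{coarse}
Let $m$ be odd, and let $\Pi$ be an equitable partition strictly coarser than the distance partition. Then one of the following holds:
\begin{itemize}
\item[(a)] $\Pi$ has one part;
\item[(b)] the parts are the sets of vertices of even and of odd weight;
\item[(c)] $\rho\geq3$, the parts are the sets $C_i\cup C_{\rho-i}$, and $C\cup C_\rho$ has minimum distance at least $3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be the parts containing $C$ and $C_1$. All neighbours of vertices of $D$ lie in $D'$. The distance from $D$ is constant on each part, so $D\neq C$. Let $j>0$ be least such that $C_j\subseteq D$. If $j=1$ then $D=D'$ and (a) holds. Otherwise $D\neq D'$ and $D$ contains no edge.

Suppose that $j\geq3$. A vertex of $C_1$, and hence every vertex of $D'$, has exactly one neighbour in $D$. As $c_{j+1}>1$ whenever $j<\rho$, we must have $j=\rho$. So $D=C\cup C_\rho$ has minimum distance at least $3$. The vertices at distance $i$ from $D$ form the set $C_i\cup C_{\rho-i}$, and by induction on $i$ this set is a single part. Thus (c) holds.

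Suppose that $j=2$. Then $D$ and $D'$ are the only parts, and each vertex of $D'$ has $m-a_1$ neighbours in $D$. If $a_1=0$ then (b) holds, so assume that $a_1>0$. If $\rho=2$ then the quotient matrix of the distance partition has two equal rows, whereas all eigenvalues of $\Gamma$ are odd. So $\rho\geq3$. Two adjacent vertices of $D'$ cannot both be moved into $D$ by changing the same entry, and hence $m-a_1\leq a_1$. Let $z\in C_1$ be adjacent to $y\in C_2$. Since $a_2=0$, each of the $a_1$ entries whose change keeps $z$ in $C_1$ moves $y$ into $C_1$. Therefore $c_3>c_2\geq a_1\geq m-a_1$. This is impossible, as $C_3\subseteq D'$ and $C_2\subseteq D$.
\end{proof}

\subsection{The affine action}
Let $T=\{v: C+v=C\}$ be the \emph{kernel} of $C$. We identify $T$ with the group of translations in $\Aut(C)$ and put $H=\Aut(C)/T$. This is the group induced on the entries.

We write $E$ for $\F_2^m/T$ regarded as an affine space, and $U$ for $\F_2^m/T$ regarded as a quotient of the permutation module for $H$. Elements of $E$ are \emph{points} and elements of $U$ are \emph{vectors}. Thus $(x+u)^h=x^h+u^h$ for $x\in E$, $u\in U$ and $h\in H$. The $H$-orbits on $E$ are the images $P=P_0,\ldots,P_\rho$ of the cells.

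Let $S\subseteq U$ be the set of images of the vectors of weight $1$. As $\delta\geq3$, these are $m$ distinct vectors. They span $U$, so $\rho\leq\dim U$, and $H$ permutes them faithfully. The condition $\delta\geq3$ also shows that
\begin{equation}\label{pack}
\text{the map $P\times S\to P_1$, $(c,s)\mapsto c+s$, is a bijection.}
\end{equation}
In particular $H$ is transitive on $P\times S$. By Lemma \ref{concave}, if $H$ fixes a point of $E$ then $C$ is of linear type.

Let $W$ be a non-zero $H$-submodule of $U$. By the definition of $T$, the $H$-orbits on $E/W$ give an equitable partition strictly coarser than the distance partition.

\begin{definition}\label{reduced}
For odd $m$, the code $C$ is \emph{reduced} if Lemma \ref{coarse}(c) does not arise from any non-zero submodule $W$. Then, for each such $W$, either $H$ is transitive on $E/W$ or its orbits are two parallel hyperplanes.
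\end{definition}

\subsection{Group actions}
All modules and affine spaces are finite and over $\F_2$. An affine action of a group $A$, with module of vectors $M$, determines a class in $H^1(A,M)$. This class is zero exactly when $A$ fixes a point. A group of odd order always fixes a point. We use the following standard fact; compare \cite{ag}.

\begin{lemma}\label{commute}
Let $A$ and $B$ be commuting groups of affine maps, with module of vectors $M$. If $M$ is semisimple for $A$ and $C_M(A)=C_M(B)=0$, then $A$ fixes a unique point.
\end{lemma}

\begin{proof}
As a $B$-module, $H^1(A,M)$ is a direct sum of copies of the modules $\Hom_A(M',M)$ with $M'$ irreducible. These have no non-zero $B$-fixed elements. The class of the action of $A$ is fixed by $B$, so it is zero. The fixed point is unique as $C_M(A)=0$.
\end{proof}

\begin{theorem}[Guralnick \cite{gur}]\label{gur}
Let $A$ be a non-abelian finite simple group with a proper subgroup $A_0$ of index $n=2^a$. Then $n\geq8$, and either $A=A_n$ and $A_0=A_{n-1}$, or $p=n-1$ is prime, $A=\PSL_2(p)$ and $A_0$ is a Borel subgroup.
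\end{theorem}

In both cases the submodules of the permutation module $\F_2^n$ are known \cite{mortimer}. They are $0$, $\langle\one\rangle$, the even weight submodule and $\F_2^n$, together with, for $\PSL_2(p)$, the two extended quadratic residue codes $Q$ and $Q'$. These two codes have dimension $n/2$, have all weights divisible by $4$, and are interchanged by $\PGL_2(p)$.

\begin{lemma}\label{twopower}
\begin{itemize}
\item[(i)] In a semisimple module with no trivial summand, no non-zero vector has an orbit of $2$-power length.
\item[(ii)] Let a non-abelian simple group $A$ act non-trivially on an affine space, with all orbits of $2$-power length. Then $A=\PSL_2(7)$, all orbits have length $8$, and the module of vectors has exactly one non-trivial composition factor, which has dimension $3$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A Sylow $2$-subgroup is transitive on an orbit of $2$-power length. So the permutation module on this orbit has a unique minimal submodule, which is trivial. By duality its only irreducible quotient is trivial.

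(ii) In the notation of Theorem \ref{gur}, every point is fixed by one of the $2^a$ conjugates of $A_0$. Hence the fixed space of $A_0$ has codimension at most $a$. Every non-trivial irreducible module for $A_{n-1}$ has dimension greater than $a$, so $A=\PSL_2(p)$. The fixed space of an element of order $p$ has codimension a positive multiple of $(p-1)/2$. So $p=7$ and the codimension is $3$, which gives the statement about composition factors. Eight subspaces of codimension $3$ that cover the space are disjoint, so $A$ fixes no point.
\end{proof}

\section{Examples of even length}\label{secex}

The codes below are shortened Vasil'ev codes. Krotov and Potapov \cite{kp} showed that a Vasil'ev code with a quadratic switching function is transitive, and the maps $g_z$ below are adapted from their proof. We obtain complete transitivity by shortening the code and choosing a cyclically invariant function.

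Let $r\geq5$ and $N=2^r-1$, and let $\mathcal H$ be a cyclic Hamming code with entries indexed by $\mathbb Z_N$. For $I\subseteq\{1,\ldots,(N-1)/2\}$ define the quadratic form
\[\lambda_I(v)=\sum_{d\in I}\ \sum_{j\in\mathbb Z_N}v_jv_{j+d}\]
on $\F_2^N$, and let $\beta_I$ be its polar form. Put $f(x,y)=\wt(x)+\lambda_I(x+y)\in\F_2$ and
\[C(I)=\{(x,y)\in\F_2^N\times\F_2^N: x+y\in\mathcal H,\ f(x,y)=0\}.\]

\begin{proof}[Proof of Theorem \ref{even}]
The code $C=C(I)$ has length $m=2N$, size $2^{m-r-1}$ and minimum distance $3$. If $x+y\notin\mathcal H$, then $x+y$ differs from a word of $\mathcal H$ in one entry $j$, and changing one of $x_j,y_j$ gives a codeword. Hence $C_1=\{(x,y):x+y\notin\mathcal H\}$, $\rho=2$, and $C_2=C+w$ where $w=(e_1,e_1)$.

For $b\in\F_2^N$, let $\sigma_b$ interchange $x_j$ and $y_j$ whenever $b_j=1$. It fixes $x+y$ and adds $b\cdot(x+y)$ to $f$. Let $z=(x',y')\in C$, and choose $b$ so that $b\cdot v=\beta_I(x'+y',v)$ for all $v$. Let $g_z$ be $\sigma_b$ followed by translation by $z$. Then $g_z$ preserves $f$, so $g_z\in\Aut(C)$. It maps $0$ to $z$ and $w$ to $w+z$. Hence $C$ and $C_2$ are orbits.

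The stabiliser of $0$ contains the simultaneous cyclic shift of $x$ and $y$, and $\sigma_b$ for every $b\in\mathcal H^\perp$. So it is transitive on the entries, and $C_1$ is an orbit. Thus $C$ is completely transitive. It is of linear type only if it is linear, and this requires $\beta_I$ to vanish on $\mathcal H$.

Suppose that $C(I)$ is equivalent to $C(J)$. By transitivity we may assume that the equivalence fixes $0$, so that it is a permutation of the entries. The vertices of weight $2$ in $C_2$ are the $(e_j,e_j)$. So the permutation is some $\sigma_b$ followed by a permutation $\pi$ of the $N$ pairs, and $\pi$ lies in the group $\GL_r(2)$ of permutations preserving $\mathcal H$. We obtain $\lambda_J(v^\pi)=\lambda_I(v)+b\cdot v$ on $\mathcal H$. Therefore each equivalence class accounts for fewer than $2^{r^2}$ of the restrictions $\beta_I|_{\mathcal H}$.

The Gram matrices of the $\beta_I$ form a subspace of dimension $(N-1)/2$ in the semisimple algebra $\F_2[\mathbb Z_N]$ of circulant matrices. Those for which $\beta_I|_{\mathcal H}=0$ multiply the ideal $\mathcal H$, of codimension $r$, into the ideal $\mathcal H^\perp$, of dimension $r$. So they lie in an ideal of dimension at most $2r$. Hence there are at least $2^{(N-1)/2-2r}-1$ non-zero restrictions, and dividing by $2^{r^2}$ gives the bound.
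\end{proof}

\section{The structure of $\soc(H)$}\label{secsoc}

In Sections \ref{secsoc}--\ref{secorder} we assume the following.

\begin{hypothesis}\label{hyp}
The code $C$ is completely transitive and reduced, with $m$ odd and $\delta\geq3$, and $H$ fixes no point of $E$.
\end{hypothesis}

As $H$ is transitive on $S$, the orbits on $S$ of any subnormal subgroup $N$ have odd length. The sum of the vectors in the $N$-orbit of $s\in S$ is fixed by $N$, and is congruent to $s$ modulo $[U,N]$. Therefore
\begin{equation}\label{sum}
U=[U,N]+C_U(N).
\end{equation}

\begin{lemma}\label{nofix}
Let $N\neq1$ be a normal subgroup of $H$ with no subgroup of index $2$, and let $W\neq0$ be an $H$-submodule of $U$.
\begin{itemize}
\item[(i)] All $N$-orbits on $E/W$ have $2$-power length. If $N$ fixes a point of $E/W$, then it acts trivially on $E/W$.
\item[(ii)] $N$ fixes no point of $E$.
\end{itemize}
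\end{lemma}

\begin{proof}
An affine group that fixes a hyperplane pointwise is a $2$-group. So if $N$ fixes a hyperplane pointwise then it acts trivially. The $N$-orbits within an $H$-orbit have equal lengths, and so (i) follows from Definition \ref{reduced}.

Suppose that $N$ has fixed points in $E$. They form an $H$-invariant coset of $W'=C_U(N)$, and $W'\neq0$ since $H$ fixes no point. Then $H$ fixes a point of $E/W'$, so $|E/W'|\leq2$. Thus $N$ acts trivially on $E$, a contradiction.
\end{proof}

A minimal normal subgroup of $H$ is not a $2$-group, since its orbits on $S$ have odd length. By Lemma \ref{nofix}(ii) it does not have odd order. Hence
\[L=\soc(H)=L_1\times\cdots\times L_t\]
with each $L_i$ non-abelian simple. Put $U_i=[U,L_i]$. The group $L_i$ acts on $E/U_i$ by translations, and hence trivially. So each $L_i$-orbit on $E$ lies in a coset of $U_i$.

We call an irreducible $L$-module \emph{mixed} if at least two of the $L_i$ act non-trivially on it.

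\begin{proposition}\label{nomix}
No $L$-composition factor of $U$ is mixed, and $L_j$ centralises $U_i$ for all $j\neq i$.
\end{proposition}

\begin{proof}
Let $M$ be any $L$-module and $i\neq j$. The submodule $M'=[M,L_i,L_j]$ satisfies $M'=[M',L_i]=[M',L_j]$, so its irreducible quotients are mixed. Hence $M'=0$ if $M$ has no mixed composition factor. In particular the second assertion follows from the first.

Let $W$ be a minimal $H$-submodule of $U$. By Lemmas \ref{nofix}(i) and \ref{twopower}(ii), each $L_i$ has at most one non-trivial composition factor on $U/W$, and that factor is absolutely irreducible. So $U/W$ has no mixed factor. Suppose that $W$ has one. By Clifford's theorem, $W$ is then a direct sum of mixed irreducible $L$-modules.

Put $L^{(i)}=\prod_{j\neq i}L_j$ and $U^\circ=\sum_iC_U(L^{(i)})$. This is an $H$-submodule with no mixed factor, so $U^\circ\cap W=0$. The module $U_i$ is spanned by the vectors $v=s+s^g$ with $s\in S$ and $g\in L_i$. The $L^{(i)}$-orbit of $v$ has odd length, because that of $s$ does. By the first paragraph applied to $U/W$, this orbit lies in $v+W$. Summing over it gives $v\in W+U^\circ$. So $U=W\oplus U^\circ$ by \eqref{sum}.

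Now $E/U^\circ$ is a product of affine $L$-spaces, one for each irreducible summand of $W$. By Lemma \ref{commute}, in each of them some $L_i$ has a unique fixed point, which is then fixed by $L$. So $L$ fixes a point of $E/U^\circ$ and acts non-trivially on it. This contradicts Lemma \ref{nofix}.
\end{proof}

\section{Building blocks of $E$}\label{sectwo}

\begin{proposition}\label{notwo}
No minimal normal subgroup of $H$ has an orbit of $2$-power length on $E$.
\end{proposition}

\begin{proof}
Suppose that $N=L_1\times\cdots\times L_k$ is a counterexample. In this proof $1\leq i\leq k$. Let $Z$ be an $H$-orbit on which the $N$-orbits have $2$-power length. These lengths exceed $1$ by Lemma \ref{nofix}. So the $L_i$ are as in Theorem \ref{gur}, and their orbits on $Z$ have length $1$ or $n$.

For $z\in Z$, let $D_i(z)\leq U_i$ be the span of the vectors $z^g-z$ with $g\in L_i$. It is a quotient of the even weight submodule of $\F_2^n$. The sum $D$ of all the $D_i(z)$ is a non-zero $H$-submodule, and $N$ fixes a point of $E/D$. So $[U,N]\leq D$ by Lemma \ref{nofix}. Using Proposition \ref{nomix} we get
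\[U_i=[U_i,L_i]\leq[D,L_i]\leq\sum_{z\in Z}D_i(z)\leq U_i.\]

We claim that $C_U(N)=0$. If not, put $W=C_U(N)$. As $N$ is not a $2$-group, it acts non-trivially on $E/W$. By Lemma \ref{twopower}(ii), $L_i=\PSL_2(7)$ has only one non-trivial composition factor on $U$, and its orbits on $E/W$ have length $8$. Then each $D_i(z)$ is irreducible of dimension $3$, and so $\dim U_i=3$. Every $L_i$-orbit on $E$ is now a whole coset of $U_i$. Thus $P+U_i=P$, contrary to the definition of $T$. This proves the claim.

By \eqref{sum} and Proposition \ref{nomix}, $U=U_1\oplus\cdots\oplus U_k$. Correspondingly $E=E_1\times\cdots\times E_k$, where $L_i$ acts only on $E_i$. The image of $\one$ in $D_i(z)$ lies in $C_U(N)=0$. So each $D_i(z)$, and hence $U_i$, is semisimple with no trivial summand.

Choose $z\in Z$ moved by $L_i$. Then $L_i$ fixes a point of $E_i/D_i(z)$, and by Lemma \ref{twopower}(i) every point of $Z$ maps to that point. Hence $D_i(z)=U_i$. We may therefore identify $E_i$ with the set of vectors of odd weight in $\F_2^n$ modulo $K$, where $K$ is $\langle\one\rangle$, $Q$ or $Q'$. Let $\Omega_i\subseteq E_i$ be the orbit given by the vectors of weight $1$. By Lemma \ref{twopower}(i), a subgroup of index $n$ in $L_i$ fixes no non-zero vector of $U_i$, so it fixes only one point of $E_i$. Thus $\Omega_i$ is the only $L_i$-orbit of $2$-power length on $E_i$.

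\smallskip\noindent\emph{Case 1: $L_i=A_n$.} Here $K=\langle\one\rangle$. Take $c\in P$, and $s\in S$ with non-zero component in $U_1$. Every non-constant vector of $\F_2^n$ differs in exactly two entries from its image under a suitable $3$-cycle. So the image of a fixed vector of weight $2$ is both a difference of two points of $c^{L_1}$ and a difference of two vectors of $s^{L_1}$. This contradicts \eqref{pack}.

\smallskip\noindent\emph{Case 2: $L_i=\PSL_2(p)$ with $p\geq31$.} Let $Y$ be the group induced on $E_1$ by $N_H(L_1)$. It preserves $\Omega_1$, so $Y\leq\PGL_2(p)$, and $Y=L_1$ if $K\neq\langle\one\rangle$. The $Y$-orbits on $E_1\setminus\Omega_1$ correspond bijectively to the $H$-orbits on points with exactly one component outside its $\Omega_i$, and the lengths are multiplied by $kn^{k-1}$. By Lemma \ref{concave}, no three of these $Y$-orbits have the same length. Each length divides $|Y|$, so $|E_1|\leq n+2|Y|(1+\ln|Y|)$. This forces $p=31$ and $\dim U_1=15$, with $K=Q$ say.

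An involution $g\in L_1$ fixes none of the $32$ entries. So for $x$ of odd weight, $x+x^g$ has weight $2$ modulo $4$ and is not in $Q$. Hence all point stabilisers have odd order, and lie in Borel subgroups. For a cyclic subgroup of order $15$, $U_1$ is the regular module. So this subgroup fixes just $2$ points, both in $\Omega_1$, while its subgroup $J$ of order $3$ fixes $32$ points. An element of order $31$ fixes only one point, which is in $\Omega_1$. Therefore $30$ points have stabiliser exactly $J$. As $|N_{L_1}(J):J|=10$, there are three orbits of length $|L_1|/3$, a contradiction.

\smallskip\noindent\emph{Case 3: $L_i=\PSL_2(7)$.} If $K\neq\langle\one\rangle$ then $N$ is transitive on $E$, which is absurd. So $L_i$ has two orbits on $E_i$, namely $\Omega_i$ and the $56$ points represented by vectors of weight $3$. Its orbits on the non-zero vectors of $U_i$ have lengths $7,7,21$, in weight $4$, and $28$, in weight $2$. The orbits of length $7$ come from $Q$ and $Q'$.

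For $s\in S$ let $\supp(s)=\{i:s_i\neq0\}$, a set of constant size $u$. By \eqref{pack}, $|c_i^{L_i}|\,|s_i^{L_i}|\leq64$ for all $c\in P$ and $s\in S$. Hence $P=\prod_i\Omega_i$, and each non-zero $s_i$ comes from $Q$ or $Q'$. Let $h(x)$ be the number of components of $x$ outside the $\Omega_i$. This function is constant on each $P_j$.

The set $P+s^N$ consists of all points whose components outside the $\Omega_i$ are exactly those in $\supp(s)$. So, by \eqref{pack}, elements of $S$ with the same support lie in the same $N$-orbit. Since $S$ spans $U$, there are $s,s'\in S$ with $s_1$ and $s_1'$ non-zero and coming from $Q$ and $Q'$ respectively. Their supports are distinct and both contain $1$, so $u\geq2$.

Let $c\in P$. On the points $c+s+s^g$ with $g\in N$, the function $h$ takes all the values $0,\ldots,u$. These points lie in $P\cup P_1\cup P_2$. Hence $u=2$, and $h\leq2$ on $P\cup P_1\cup P_2$. Replacing $s$ and $s'$ by $L_1$-conjugates, we may assume that $s_1+s_1'$ lies in the orbit of length $21$. Then $h(c+s+s')=3$, a contradiction.
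\end{proof}

\begin{corollary}\label{product}
The socle $L$ is a minimal normal subgroup of $H$, and $U=U_1\oplus\cdots\oplus U_t$. Either $U$ is irreducible for $H$, or $L_1=\PSL_2(7)$.
\end{corollary}

\begin{proof}
Let $W$ be a minimal $H$-submodule of $U$, and $N$ a minimal normal subgroup of $H$. If $N$ centralises $W$, then the stabiliser in $N$ of a coset of $W$ acts on that coset by translations. By Lemma \ref{nofix}(i), the $N$-orbits on $E$ then have $2$-power length, contrary to Proposition \ref{notwo}. So $C_W(N)=0$ for all $W$ and $N$.

As $W$ has no mixed factor, there is only one minimal normal subgroup. Also $C_U(L)=0$, and the decomposition follows from \eqref{sum} and Proposition \ref{nomix}. If $W\neq U$ then $L$ acts non-trivially on $U/W$, and Lemma \ref{twopower}(ii) applies.
\end{proof}

Thus $E=E_1\times\cdots\times E_t$, where $L_i$ acts only on $E_i$ and has no fixed point there. Let $Y$ be the group induced on $E_1$ by $N_H(L_1)$, and put $d=\dim U_1$. We identify each $E_i$ with $E_1$ by means of an element of $H$, so that $H\leq Y\wr S_t$.

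The multiset of $Y$-orbits containing the components of a point is an invariant of its $H$-orbit. So if $Y$ has $\kappa$ orbits on $E_1$, then
\begin{equation}\label{orbits}
\binom{t+\kappa-1}{t}\leq\rho+1\leq td+1.
\end{equation}

\section{The number of simple factors}\label{secnumber}

\begin{proposition}\label{boundt}
The number $t$ is bounded in terms of $|L_1|$.
\end{proposition}

\begin{proof}
Fix $L_1$, and suppose that $t$ is large. From $2^{td}\leq(\rho+1)|H|\leq(td+1)\,|\Aut(L_1)|^t\,t!$ we get $d=O(\log t)$. So $\kappa\leq2$ by \eqref{orbits}.

By Proposition \ref{notwo}, no $L_1$-orbit on $E_1$ has $2$-power length. In particular these orbits do not all have the same length. So $Y$ has two orbits $\Omega$ and $\Omega'$, on which the $L_1$-orbits have lengths $\ell<\ell'$ respectively. Every Sylow subgroup of $L_1$ of odd order fixes a point. So if $\ell'=|L_1|$ then $\ell$ is a power of $2$. Hence $L_1$ has no regular orbit.

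Let $h(x)$ be the number of components of $x$ in $\Omega'$. This function is constant on each $P_j$. As before let $\supp(s)=\{i:s_i\neq0\}$, of size $u$.

Let $c\in P$, $s\in S$ and $i\in\supp(s)$. By \eqref{pack}, the stabiliser of $c+s$ in $L_i$ is $(L_i)_c\cap(L_i)_s$. Now $(L_i)_c\neq1$, and $L_i$ is faithful on $s^{L_i}$. So for some $s'\in s^{L_i}$, the $L_i$-orbit of $c+s'$ is longer than that of $c$. Hence $c_i\in\Omega$ and $c_i+s_i'\in\Omega'$. Since $h(c+s)=h(c+s')$, also $c_i+s_i\in\Omega'$. Thus $h=0$ on $P$ and $h=u$ on $P_1$.

Suppose that $u\geq2$, and let $s'\in s^{L_i}\setminus\{s\}$. The point $c+s+s'$ is not in $P$, by \eqref{pack}. It has $h\leq1$, so it lies in $P_2$. If $h=0$ on $P_2$, then $\Omega$ is invariant under translation by all such vectors $s+s'$, because the projection of $P$ to $E_i$ is all of $\Omega$. These vectors span $U_i$, so this is impossible. Hence $h=1$ on $P_2$.

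It follows that if $s'\in s^L$ differs from $s$ in $j$ components, then $h(c+s+s')=j$. The only values available are $0$, $1$ and $u$, so $u=2$. Two elements of $S$ with disjoint supports would give the value $4$. So the supports form an intersecting family of pairs, invariant under a transitive group of degree $t$. This forces $t\leq3$.

Therefore $u=1$. Two elements of $S$ with different supports show that $h=2$ on $P_2$. The set $S_1=S\cap U_1$ spans $U_1$, and $h\leq1$ on $c+U_1$. Adding elements of $S_1$ one at a time, we see that $c+U_1\subseteq P\cup P_1$. A point of $P_1$ in this coset has its first component in $\Omega'$, so it is $c'+s$ with $c'\in P$ and $s\in S_1$. By \eqref{pack},
\[|P\cap(c+U_1)|\,(1+|S_1|)=2^d.\]
The set $P\cap(c+U_1)$ is a union of $L_1$-orbits of length $\ell$. So $\ell$ is a power of $2$, a contradiction.
\end{proof}

\section{The order of the simple factors}\label{secorder}

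We first record a vanishing result. Let $q$ be a power of $2$, let $V$ be the natural module of a classical group over $\F_q$, and let $V^{(e)}$ be its twist by $x\mapsto x^e$.

\begin{lemma}\label{tensor}
Let $(A,M)$ be one of the following:
\begin{itemize}
\item[(i)] $A=\SL_n(q)$ with $n\geq5$, and $M=V\otimes V^{(e)}$ with $1<e<q$;
\item[(ii)] $A=\SL_n(q)$ or $\Sp_{2n}(q)$, and $M=V\otimes V^{(e)}$ with $q=e^2$;
\item[(iii)] $A=\SL_2(q)$, and $M=V\otimes V^{(e)}\otimes V^{(e^2)}$ with $q=e^3$.
\end{itemize}
If $|A|$ is sufficiently large, then $H^1(A,M)=0$.
\end{lemma}

\begin{proof}
We use the weight criterion of Cline, Parshall and Scott \cite{cps}. A cocycle may be assumed to vanish on the diagonal subgroup $D$, which has odd order. If it is non-zero on the root subgroup for $\alpha$, then it induces a non-zero $D$-equivariant homomorphism from that subgroup to a section of $M$. So some weight of $D$ on $M$ has the form $2^j\alpha$.

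In (i) this says that $\varepsilon_a+e\varepsilon_b\equiv2^j(\varepsilon_{a'}-\varepsilon_{b'})$ modulo $q-1$. Here the determinant relation plays no role, since $n\geq5$. Summing the coefficients gives $q-1\mid e+1$, so $q=4$.

In (ii) let $q\geq16$. A weight pairs with any coroot to give one of $0,\pm1,\pm e,\pm1\pm e$. Pairing with $\alpha^\vee$ shows that $2^{j+1}\equiv1$ or $e$ modulo $q-1$, and that exactly one of the two tensor factors contributes. For $\SL_2$ both factors contribute. If some coroot pairs with $\alpha$ to give $\pm1$, then $\pm2^j$ must be in the list above, which it is not. Otherwise $\alpha$ is a long root of $\Sp_{2n}$, and the second tensor factor pairs non-trivially with a long root orthogonal to $\alpha$, which is impossible. In (iii), no number $\pm1\pm e\pm e^2$ is a power of $2$ modulo $q-1$ when $e$ is large.

It remains to treat $q=4$, with $n$ large. We may replace $M$ by the $\F_2$-module $\Her(V)$ of Hermitian matrices. Let $A$ act affinely with this module of vectors; we must find a fixed point.

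Let $A=\SL_n(4)$, and let $R_{ab}\cong\SL_2(4)$ act on the coordinates $a,b$. For $R_{ab}\times\SL_{n-2}(4)$, the module $M$ is the sum of two diagonal blocks and an off-diagonal block. The $2\times2$ block is the Steinberg module for $R_{ab}$, which is projective. The other diagonal block is trivial for the perfect group $R_{ab}$, and Lemma \ref{commute} applies to the off-diagonal block. So $R_{ab}$ has fixed points, and $D$ fixes one of them.

The fixed points of $D$ form an affine space $F\cong\F_2^n$ whose vectors are the diagonal matrices. Those fixed by $R_{ab}$ are the points of $F$ with prescribed coordinates in positions $a$ and $b$. The permutation matrix of $(b\,b')$ lies in $R_{bb'}$, so it fixes a point of $F$ and hence preserves the coordinate $a$ on $F$. It conjugates $R_{ab}$ to $R_{ab'}$. So these two groups prescribe the same value in position $a$. Therefore the $R_{ab}$, which generate $A$, have a common fixed point.

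Let $A=\Sp_{2n}(4)$, and write $V=X\oplus X^*$ with $X$ and $X^*$ totally isotropic. The stabiliser $R\rtimes\GL_n(4)$ of $X$ has odd index. The module $M$ has a filtration with layers $\Her(X)$, $X\otimes X^{*(2)}$ and $\Her(X^*)$, each trivial for $R$. The centre $Z$ of $\GL_n(4)$ has order $3$. It is trivial on the outer layers, and has no non-trivial fixed element in the middle layer or in $R$.

By the previous case, a cocycle may be assumed to vanish on $\GL_n(4)$. If it is non-zero on $R$, it gives a non-zero $\GL_n(4)$-homomorphism from $R$ to a layer. The action of $Z$ rules out the outer layers. The middle layer is irreducible and larger than $R$. So the cocycle vanishes on a subgroup of odd index, and its class is zero.
\end{proof}

\begin{proposition}\label{boundL}
The order $|L_1|$ is bounded by an absolute constant.
\end{proposition}

\begin{proof}
Suppose that $|L_1|$ is large. By Corollary \ref{product}, $H$ is irreducible on $U$, and so $Y$ is irreducible on $U_1$. If $C_Y(L_1)\neq1$ then this normal subgroup fixes no non-zero vector, and Lemma \ref{commute} gives a fixed point of $L_1$. So $Y$ is almost simple with socle $L_1$. By \eqref{orbits} we have $\kappa\leq d+1$, and hence
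\begin{equation}\label{small}
2^d\leq(d+1)\,|\Aut(L_1)|.
\end{equation}

As $U_1$ is semisimple for $L_1$, there is a smallest $L_1$-submodule modulo which $L_1$ fixes a point. It is non-zero and $Y$-invariant, so it equals $U_1$. Consequently each irreducible summand $M$ of $U_1$ has $H^1(L_1,M)\neq0$, and its multiplicity is at most the dimension of $H^1(L_1,M)$ over the endomorphism field of $M$.

By the bounds of Landazuri and Seitz \cite{ls}, only finitely many groups of Lie type in odd characteristic satisfy \eqref{small}. If $L_1=A_n$, then \eqref{small} and James's bounds \cite{james} show that $M$ is the fully deleted permutation module. Its first cohomology group has order $1$ for odd $n$ and order $2$ for even $n$. So $n$ is even, and $E_1$ is the set of vectors of odd weight in $\F_2^n$ modulo $\langle\one\rangle$. The argument of Case 1 of Proposition \ref{notwo} now gives a contradiction. Hence $L_1$ is of Lie type over $\F_q$ with $q$ even.

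\smallskip\noindent\emph{A factorisation.} Choose $c\in P$ and $s\in S$ with $s_1\neq0$, and put $\omega=c_1$ and $v=s_1$. By \eqref{pack},
\begin{equation}\label{innerpack}
|\omega^{L_1}|\,|v^{L_1}|\leq2^d.
\end{equation}
The multiset of $Y$-orbits of the pairs $(c_i,s_i)$ is the same for all elements of the $H$-orbit $P\times S$. Replacing $s$ by $s^g$, with $g\in L_1$, changes only the first pair. So $(\omega,v^g)$ is in the $Y$-orbit of $(\omega,v)$; that is, $L_1\subseteq Y_vY_\omega$.

Put $Y^*=Y_\omega L_1\cap Y_vL_1$. Then $Y^*=Y^*_\omega Y^*_v$, and each factor supplements $L_1$ without containing it. So any maximal subgroups containing the two factors are core-free, and factorise $Y^*$.

The vector $v$ has an orbit of odd length, so it is fixed by a Sylow $2$-subgroup of $L_1$. Choose a summand $M$ in which $v$ has non-zero projection, and let $\lambda$ be its highest weight. The projection of $v$ is a highest weight vector \cite{curtis}. So $Y^*_v$ normalises a parabolic subgroup that lies in the maximal parabolic subgroup of type $j$, for every node $j$ in the support of $\lambda$.

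The maximal factorisations of almost simple groups are listed by Liebeck, Praeger and Saxl \cite[Theorems A and B]{lps}. For large $L_1$ in characteristic $2$, a factor can be the normaliser of a parabolic subgroup only if that subgroup is maximal, of a type $j$ in the following table.
\[
\begin{array}{c|ccccc}
L_1&\PSL_n(q)&\Sp_{2n}(q)&\PSU_{2n}(q)&\Omega^-_{2n}(q)&\Omega^+_{2n}(q)\\ \hline
j&1,\ n-1&1,\ n&n&1&1,\ n-1,\ n
\end{array}
\]
So $\lambda$ is supported on the nodes shown. For $\PSL_n(q)$, the other factor normalises an extension field structure or a symplectic group. Such a group is not transitive on incident point--hyperplane pairs when $n\geq3$. So in this case $\lambda$ is supported on only one node.

We now apply \eqref{small}, using Steinberg's tensor product theorem and the dimensions of small restricted modules \cite[Section 5.4]{kl}, \cite{lubeck}. Up to an automorphism of $L_1$, and identifying $\PSU_4(q)$ with $\Omega_6^-(q)$, the module $M$ is one of the following:
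\begin{itemize}
\item[(a)] the natural module for $\SL_n(q)$ or $\Omega_{2n}^\pm(q)$, with $n\geq3$;
\item[(b)] a spin module for $\Sp_{2n}(q)$ with $3\leq n\leq6$ or for $\Omega^+_{2n}(q)$ with $5\leq n\leq7$, or the exterior cube for $\PSU_6(q)$;
\item[(c)] a module in Lemma \ref{tensor}, written over its field of definition;
\item[(d)] the natural module $V$ for $\Sp_{2n}(q)$, with $n\geq1$.
\end{itemize}
By Jones and Parshall \cite{jp}, for large $L_1$ the group $H^1(L_1,M)$ is zero in (a) and (b), and has dimension $1$ over $\F_q$ in (d). It is zero in (c) by Lemma \ref{tensor}. So (d) holds. Either $U_1=V$, or $n=2$ and $U_1=V\oplus V'$, where $V'$ is the twist of $V$ by a graph automorphism.

If $U_1=V$ then $|v^{L_1}|=2^d-1$, contrary to \eqref{innerpack}. In the other case $2^d=q^8$ and $|v^{L_1}|\geq q^4-1$. The affine space over $V$ is the space of quadratic forms with a given polar form. So the two projections of $\omega$ have stabilisers $O_4^\pm(q)$ and a graph image of $O_4^\pm(q)$. These are non-conjugate maximal subgroups, of index at least $q^4/4$, and their intersection has index at least $q$ in the first. Hence $|\omega^{L_1}|\geq q^5/4$, again contrary to \eqref{innerpack}.
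\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $C$ be completely transitive, with $m$ odd and $\delta\geq3$. Suppose first that $C$ is reduced.

If $H$ fixes a point of $E$, then $C$ is of linear type. Otherwise Hypothesis \ref{hyp} holds, and Propositions \ref{boundt} and \ref{boundL} bound $|L|$ by an absolute constant. Since $H\leq\Aut(L)$ is transitive of degree $m$, the length $m$ is less than some absolute constant $m_0$. This proves (i) for reduced codes.

Now let $|C|$ be a power of $2$. The orbits of a normal subgroup of $H$ on $P$ have $2$-power length. So, by Proposition \ref{notwo}, Hypothesis \ref{hyp} fails, and $H$ fixes a point. We take this point as origin and identify $E$ with $U$. By Definition \ref{reduced}, every non-zero submodule then has index at most $2$.

A submodule of index $2$ would be the image of the even weight vectors. The image of $\one$ would then span another non-zero submodule, giving $|U|\leq4$. This is impossible, since $S$ consists of $m\geq3$ vectors outside the even weight submodule. Hence $U$ is irreducible and non-trivial. By Lemma \ref{twopower}(i), $P=\{0\}$, so $C$ is a coset of $T$. This proves (ii) for reduced codes.

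Finally suppose that $C$ is not reduced, so that Lemma \ref{coarse}(c) arises from a submodule $W$. Then $C'=C\cup C_\rho$ is completely transitive with minimum distance at least $3$, and $C$ is antipodal. The image of $C'$ in $E/W$ is the image of the orbit $P$, so its size divides $|P|$. Hence $|C'|$ is a power of $2$ whenever $|C|$ is.

By Lemma \ref{coarse} applied to $C$, any equitable partition strictly coarser than the distance partition of $C'$ is of type (a) or (b). So $C'$ is reduced. Applying the reduced case to $C'$ completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{count}]
We may assume that $m\geq m_0$. Let $C'$ be $C$ or $C\cup C_\rho$, chosen to be of linear type with minimum distance at least $3$. Its kernel $T'$ has covering radius at most $\rho$, so $\dim(\F_2^m/T')\leq\rho\log_2(m+1)$. The group $H$ acts faithfully and linearly on this quotient. Hence $\log_2|H|=O(\Delta)$, where $\Delta=(\rho\log m)^2$. As $|E|\leq(\rho+1)|H|$, also $\dim U=O(\Delta)$.

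Up to equivalence, $C$ is determined by the affine group $H$, one point of $P$ and one vector of $S$. The group is generated by $O(\Delta)$ affine maps, each specified by $O(\Delta^2)$ bits. So there are at most $2^{O(\Delta^3)}$ possibilities.
\end{proof}

\end{document}
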